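\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\MM}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\SSS}{\mathfrak{S}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\pf}{\noindent\textbf{Proof.} }

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{\textbf{Braid orbits and small index subgroups\\ of mapping class groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Berrick, Gebhardt and Paris showed that, in genus $g\geq3$, the two
smallest nontrivial transitive actions of the mapping class group are those on
the odd and on the even quadratic forms, of degrees $2^{g-1}(2^{g}\mp1)$. We
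give a short proof of their theorem, with the same bounds and for any number
of boundary components. It needs no computer calculation, no presentation of
the group, and no classification of finite groups. The quadratic form attached
to a point is read off from the Dehn twists that fix it.
\end{abstract}

\setcounter{section}{-1}

\section{Introduction and statement of results}

Let $\Sigma_{g,n}$ be a compact connected oriented surface of genus $g$ with
$n$ boundary components, and let $\MM_{g,n}$ be its mapping class group, the
boundary being fixed pointwise. It has been known since the work of Grossman
\cite{Gross} that this group has enough actions on finite sets to separate its
elements. For $g\geq3$, small actions are nevertheless scarce. Paris
\cite{Paris} obtained a linear lower bound for their degree, and Berrick,
Gebhardt and Paris \cite{BGP} then found the two smallest ones.

Their theorem was carried over to nonorientable surfaces by Szepietowski
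\cite{Szep}, and was used by Kielak and Pierro \cite{KP} to determine the
smallest nontrivial quotient of $\MM_{g,n}$. Kolay \cite{Kolay} has since
given an elementary proof of the latter result. His argument bounds the order
of a quotient rather than the degree of an action, which leaves a natural
question.

\smallskip
\emph{Can the smallest actions of $\MM_{g,n}$ also be found by elementary
means?}

\smallskip
We show that they can. Let $V$ be the first homology group, with coefficients
in $\F_2$, of the closed surface obtained by capping the boundary of
$\Sigma_{g,n}$ with disks. The action on $V$ gives an epimorphism
$\MM_{g,n}\to\Sp_{2g}(\F_2)$, under which Dehn twists become transvections
\cite[Chapter 6]{FM}. The quadratic forms on $V$ that polarize to the
intersection form fall into two orbits, of cardinalities
\[
N_g^-=2^{g-1}(2^g-1)\quad\text{and}\quad N_g^+=2^{g-1}(2^g+1)
\]
(see \cite{Taylor}). Let $\OO_{g,n}^-$ and $\OO_{g,n}^+$ be the stabilizers in
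$\MM_{g,n}$ of a form in the first and in the second orbit. Put
\[
M_3=37,\qquad M_g=5N_{g-1}^-\quad\text{for }g\geq4\,.
\]
For every $g\geq3$ one has
\begin{equation}\label{eq:num}
N_g^-<N_g^+<M_g<2N_g^-<4^g-1\,.
\end{equation}
The main theorem of \cite{BGP} can be stated as follows.

\begin{theorem}[Berrick, Gebhardt, Paris]\label{T:main}
Let $g\geq3$ and $n\geq0$. Every proper subgroup of $\MM_{g,n}$ of index less
than $M_g$ is conjugate to $\OO_{g,n}^-$ or to $\OO_{g,n}^+$.
\end{theorem}

Thus each of the indices $N_g^-$ and $N_g^+$ is attained by a single conjugacy
class. Any further proper subgroup has index greater than $36$ when $g=3$, and
at least $5N_{g-1}^-$ when $g\geq4$. As $\OO_{g,n}^-$ is pulled back from
$\Sp_{2g}(\F_2)$ through $\Sp_{2g}(\Z)$, the least index of a proper subgroup
is $N_g^-$ in all three groups.

\medskip
The proof in \cite{BGP}, which is the only one we know of, has three
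substantial inputs. Genus $3$ is settled by a computer search of about $47.5$
hours. In higher genus, a small action is shown to factor through
$\Sp_{2g}(\F_2)$ by means of generators for the Torelli group and for the
level $2$ congruence subgroup. Finally, the large subgroups of
$\Sp_{2g}(\F_2)$ are identified by theorems of Aschbacher and Liebeck, the
latter resting on the classification of finite simple groups.

None of these is needed here. Beyond the facts recalled above, we use a
standard generating set, the braid and lantern relations, and the
classification of surfaces. The central step is the following statement about
two Dehn twists.

\begin{theorem}\label{T:local}
Let $g\geq3$ and $n\geq1$, and let $\MM_{g,n}$ act on a set with fewer than
$M_g$ points. Let $u,v$ be simple closed curves that cross exactly once. Then
every orbit of $\langle T_u,T_v\rangle$ is either a single point, or a set of
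three points on which $T_u$ and $T_v$ act as distinct transpositions.
\end{theorem}

Given a point $x$, assign to a nonseparating curve $c$ the value $1$ if $T_c$
fixes $x$, and $0$ otherwise. Theorem \ref{T:local} says that these values
transform like those of a quadratic form. This produces the form stabilized by
the given subgroup directly, with no study of the kernel of the action or of
the subgroups of $\Sp_{2g}(\F_2)$.

\medskip
\textbf{Remark.} Several ideas come from earlier work. The induction on the
genus, in which $\MM_{g-1,1}$ permutes the orbits of $\langle T_u,T_v\rangle$,
is taken from \cite{BGP}, as is the use of the fact that a twist is a product
of commutators in its centralizer. Korkmaz \cite{Kork} starts a similar
induction in genus $2$ by passing to the commutator subgroup. The count in
Proposition \ref{P:nofix} was suggested by Kolay's curves running through
prescribed handles \cite{Kolay}. Quadratic forms on a space with basis a set
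of twisting curves go back to Humphries \cite{Hum}; see also Johnson
\cite{John}. We neither use nor reprove the auxiliary theorem of \cite{BGP} on
subgroups of $\Sp_{2g}(\F_2)$, which covers indices up to $2N_g^-$.

\medskip
Part I collects elementary facts on actions of the braid group (Section
\ref{S:braid}) and on mapping class groups (Section \ref{S:gen}), and gives
the one bound needed in genus $2$ (Section \ref{S:two}). Part II contains the
induction. Theorem \ref{T:local} is proved in Sections \ref{S:fix} and
\ref{S:orbits}, and Theorem \ref{T:main} is deduced from it in Section
\ref{S:forms}.

\part{Preliminaries}

\section{Actions of the braid group on three strands}\label{S:braid}

We write $\Gamma'$ for the commutator subgroup of a group $\Gamma$, and call
an action \emph{abelian} if its image is abelian. Let
\[
B=\langle\sigma_1,\sigma_2\mid\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2\rangle\,.
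\]
A $B$-set is abelian if and only if $\sigma_1$ and $\sigma_2$ act on it in the
same way. A nonabelian $B$-set has at least three points. If it has exactly
three, then $\sigma_1$ and $\sigma_2$ act as distinct transpositions; we call
this $B$-set \emph{standard}.

For a finite transitive $B$-set $O$, let $\nu(O)$ be the number of distinct
stabilizers of points of $O$. This is the index of the normalizer of a
stabilizer. So it divides $|O|$, and it equals $1$ exactly when the image of
$B$ acts regularly.

\begin{lemma}\label{L:nu}
Let $O$ be a finite transitive $B$-set.
\begin{enumerate}
\item If $O$ is nonabelian and $|O|\leq5$, then $\nu(O)=|O|$.
\item If $|O|>1$ and $\sigma_1$ fixes a point of $O$, then $\nu(O)\geq3$.
\end{enumerate}
\end{lemma}

\pf (1) Groups of order at most $5$ are abelian, so $\nu(O)\neq1$. The only
other case to exclude is $|O|=4$, $\nu(O)=2$. Here $B$ preserves a partition
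of $O$ into two pairs, so its image lies in a dihedral group of order $8$. In
that group conjugate elements commute, and so $O$ would be abelian.

(2) Let $H$ be a stabilizer containing $\sigma_1$. If its normalizer has index
at most $2$, then the normalizer contains $\sigma_1\sigma_2$. This element
conjugates $\sigma_1$ to $\sigma_2$, whence $H=B$, a contradiction. \qed

\begin{lemma}\label{L:prod}
Consider $k$ pairwise commuting actions of $B$ on a finite set. Let $O_j$ be
the orbit of a point $x$ under the $j$-th action, and let $W$ be its orbit
under $B^k$.
\begin{enumerate}
\item $|W|$ is divisible by $\nu(O_1)\cdots\nu(O_k)$.
\item If $|W|$ equals this product, then the only permutation of $W$ commuting
with $B^k$ is the identity.
\item If $k\geq2$ and $O_1,O_2$ are nonabelian, then $|W|\geq6$.
\end{enumerate}
\end{lemma}

\pf Send each point of $W$ to the list of its $k$ stabilizers in $B$. The
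$j$-th factor of $B^k$ conjugates the $j$-th entry and leaves the others
unchanged. We get an equivariant map from $W$ onto a transitive $B^k$-set with
$\prod_j\nu(O_j)$ elements, which proves (1). A permutation commuting with
$B^k$ preserves the fibers of this map, which proves (2). In (3), either $O_1$
or $O_2$ has at least six points, or else $|W|\geq9$ by (1) and Lemma
\ref{L:nu}\,(1). \qed

\medskip
The next observation will be used twice.

\begin{lemma}\label{L:glue}
Let $\Gamma$ be generated by subgroups $A_1$ and $A_2$, and let
$\tau\in A_1\cap A_2$. For $i=1,2$, let $H_i$ be a normal subgroup of $A_i$
with $A_i=H_i\langle\tau\rangle$. Then $\langle H_1,H_2\rangle$ contains
$\Gamma'$.
\end{lemma}

\pf The element $\tau$ normalizes $H=\langle H_1,H_2\rangle$. So
$H\langle\tau\rangle$ is a subgroup, and it contains $A_1$ and $A_2$. Hence
$H$ is normal in $\Gamma$ with cyclic quotient. \qed

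\section{Generators for the mapping class group}\label{S:gen}

All curves are simple and closed, and arcs are properly embedded. Two curves
are \emph{dual} if they cross exactly once. Twists about disjoint curves
commute, and twists about dual curves satisfy the braid relation. A dual pair
$(u,v)$ therefore gives a homomorphism from $B$ onto the \emph{handle group}
$\langle T_u,T_v\rangle$, with $\sigma_1\mapsto T_u$ and
$\sigma_2\mapsto T_v$. In this way we regard the orbits of a handle group as
$B$-sets.

We use the change of coordinates principle \cite[Section 1.3]{FM} freely. In
particular, the mapping class group is transitive on nonseparating curves, and
on ordered systems of $k$ mutually disjoint dual pairs for each $k$.

For $r\geq2$ and $n\geq1$, let
\[
\CC=\{a_0,a_2,a_3,\dots,a_{2r},b_1,\dots,b_n\}
\]
be the usual system of curves on $\Sigma_{r,n}$ (see \cite[Figures 2.1 and
2.2]{BGP}). Its dual pairs are $(b_j,a_2)$ for $1\leq j\leq n$, $(a_i,a_{i+1})$
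for $2\leq i<2r$, and $(a_0,a_4)$. All other pairs are disjoint. The curves
$b_1,a_3,a_0$ bound a pair of pants. The complement of $\CC$ consists of one
disk, lying in this pair of pants, and a collar of each boundary component.

\begin{theorem}[\cite{Hum}; {\cite[Proposition 2.10 and Theorem 3.1]{LP}}]\label{T:gen}
The twists about the curves of $\CC$ generate $\MM_{r,n}$.
\end{theorem}

The following consequences are well known (see \cite[Section 5.1]{FM} and
\cite{KM}). We include the short proofs.

\begin{lemma}\label{L:ab}
Let $\Gamma=\MM_{r,n}$ with $r\geq2$ and $n\geq1$.
\begin{enumerate}
\item All twists about nonseparating curves have the same image in
$\Gamma/\Gamma'$, and this image generates $\Gamma/\Gamma'$.
\item If some handle group has abelian image under a homomorphism, then so
does $\Gamma$.
\item The twist about a boundary component lies in $\Gamma'$. If $r\geq3$,
then $\Gamma=\Gamma'$.
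\item $\Gamma'$ is perfect.
\end{enumerate}
\end{lemma}

\pf These twists are conjugate and generate $\Gamma$, which gives (1). In (2),
the two twists of one dual pair have the same image, hence so do those of
every dual pair, and hence so do all the generators in Theorem \ref{T:gen}.

For (3), recall that the lantern relation equates a product of four twists
with a product of three. A lantern can be embedded so that one of the four
curves is a given boundary component and the other six curves are
nonseparating. If $r\geq3$, it can be embedded with all seven curves
nonseparating. Now apply (1).

For (4), take a dual pair $(u,v)$ and a nonseparating curve $e$ disjoint from
it. The elements $T_uT_e^{-1}$ and $T_vT_e^{-1}$ lie in $\Gamma'$ and satisfy
the braid relation, so they agree modulo $\Gamma''$. By (2), the group
$\Gamma/\Gamma''$ is abelian. \qed

\begin{lemma}\label{L:arc}
Let $r\geq2$ and $n\in\{1,2\}$. Let $\alpha$ be an arc in $\Sigma_{r,n}$,
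joining the two boundary components if $n=2$, and let $e$ be a nonseparating
curve that crosses $\alpha$ exactly once. Then $\MM_{r,n}$ is generated by
$T_e$ and the mapping classes supported away from $\alpha$.
\end{lemma}

\pf Cutting along $\alpha$ turns $e$ into an arc joining the two boundary
components of $\Sigma_{r-1,2}$ if $n=1$, and into a nonseparating arc of
$\Sigma_{r,1}$ if $n=2$. So the pair $(\alpha,e)$ is unique up to an
orientation-preserving homeomorphism, and it suffices to treat one example.
Take $e=a_{2r}$ if $n=1$, and $e=b_2$ if $n=2$. A short transversal to $e$,
outside the pair of pants, extends through the adjacent collars to an arc
$\alpha$ of the required kind that misses the other curves of $\CC$. Theorem
\ref{T:gen} now applies. \qed

\section{The genus $2$ case}\label{S:two}

\begin{lemma}\label{L:two}
A nonabelian action of $\MM_{2,1}$ has at least $6=N_2^-$ points.
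\end{lemma}

\pf Take the handle groups of two disjoint dual pairs. By Lemma
\ref{L:ab}\,(2), each has a nonabelian orbit. If these two orbits are
disjoint, they contain at least $3+3$ points. If they meet, apply Lemma
\ref{L:prod}\,(3). \qed

\part{The induction}

From now on we fix $g\geq3$. \emph{If $g\geq4$, we assume that Theorem
\ref{T:main} holds in genus $g-1$.} Put $N=N_{g-1}^-$. By this hypothesis, or
by Lemma \ref{L:two} when $g=3$,
\begin{equation}\label{eq:ind}
\text{\emph{a nonabelian action of $\MM_{g-1,1}$ has at least $N$ points.}}
\end{equation}

We build $\Sigma_{g,1}$ in two steps. Start with a surface
$S_0\cong\Sigma_{g-1,1}$ and a nonseparating arc $\alpha$ in it. Attach a band
at the ends of $\alpha$ to obtain $S_1\cong\Sigma_{g-1,2}$, and let $c$ be the
union of $\alpha$ and the core of this band. The cocore of the band joins the
two boundary components of $S_1$. Attach a second band at the ends of this
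cocore to obtain $\Sigma_{g,1}$, and let $v_1$ be the union of the cocore and
the core of the second band. Finally, let $u_1$ be a curve parallel to a
boundary component of $S_1$.

Up to isotopy, $u_1$ and $v_1$ are disjoint from $S_0$, the pairs $(u_1,v_1)$
and $(v_1,c)$ are dual, and $u_1$ is disjoint from $c$. Setting $s=T_{u_1}$,
$t=T_{v_1}$ and $w=T_c$, we have
\[
sts=tst\,,\qquad twt=wtw\,,\qquad sw=ws\,.
\]
Let $L$ and $Z$ be the images in $G=\MM_{g,1}$ of the mapping class groups of
$S_0$ and $S_1$. Lemma \ref{L:arc}, applied to the two cocores, and Lemma
\ref{L:ab}\,(3) give
\begin{equation}\label{eq:gen}
Z=\langle L,w\rangle\,,\qquad G=\langle L,w,t\rangle\,,\qquad s\in Z'\,.
\end{equation}
Choose mutually disjoint dual pairs $(u_j,v_j)$, $2\leq j\leq g$, in $S_0$.
For $1\leq j\leq g$ let $K_j=\langle T_{u_j},T_{v_j}\rangle$, and write
$K=K_1=\langle s,t\rangle$. The groups $K_j$ commute with each other, and $K$
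commutes with $L$.

In Sections \ref{S:fix} and \ref{S:orbits}, $X$ is a transitive $G$-set of
cardinality $m$, where $1<m<M_g$. Thus
\[
m\leq36=6N\quad\text{if }g=3\,,\qquad m<5N\quad\text{if }g\geq4\,.
\]
Since $G$ is perfect, Lemma \ref{L:ab}\,(2) shows that every handle group has
nonabelian image on $X$. The group $L$ acts on the set $X/K$ of $K$-orbits.

\section{Absence of fixed points}\label{S:fix}

We wish to apply \eqref{eq:ind} to every orbit of $L$ in $X/K$. The possible
obstruction is the set $Y$ of points of $X$ fixed by $L'$. Note that $Y$ is
invariant under $K$ and $L$.

\begin{lemma}\label{L:free}
A $K$-orbit that is preserved by $L'$ is contained in $Y$.
\end{lemma}

\pf Let $Q$ be the permutation group induced by $L'$ on this orbit. It
commutes with a transitive group, so it acts freely, and $|Q|\leq m$. It is
perfect by Lemma \ref{L:ab}\,(4). If $g=3$, then $|Q|<60$, so $Q$ is trivial.

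Suppose that $g\geq4$, so that $L=L'$, and that $Q$ is nontrivial. By Lemma
\ref{L:ab}\,(2), the images of $K_2$ and $K_3$ in $Q$ are nonabelian. As they
commute with each other, the image of $K_2$ is a proper subgroup of order at
least $6$. Its index is at most $m/6<N$, contrary to the inductive hypothesis.
\qed

\begin{proposition}\label{P:nofix}
The set $Y$ is empty.
\end{proposition}

\pf Suppose otherwise. Since $K_2$ has nonabelian image on $X$, we have
$Y\neq X$, so $Y$ is not $G$-invariant. By \eqref{eq:gen}, the set
\[
Y_0=\{x\in Y\mid wx\notin Y\}
\]
is nonempty. It is invariant under $s$, because $s$ commutes with $w$. We
shall use it to exhibit too many points of $X$.

\medskip\noindent\textbf{Claim 1.} \emph{The twist $s$ fixes every point of
$Y\setminus Y_0$.}

\medskip
Such a point is fixed by $L'$ and by $w^{-1}L'w$. Choose nonseparating curves
$e$ and $f$ in $S_0$, with $e$ dual to $c$ and $f$ disjoint from $c$. The group
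$\langle L,w^{-1}Lw\rangle$ contains $T_e$ and $w^{-1}T_ew=T_ewT_e^{-1}$, hence
also $w$, so it equals $Z$. Lemma \ref{L:glue}, with $\tau=T_f$, now shows that
$\langle L',w^{-1}L'w\rangle$ contains $Z'$. By \eqref{eq:gen} it contains $s$.

\medskip\noindent\textbf{Claim 2.} \emph{There is a point $y\in wY\setminus Y$
whose $K$-orbit is nonabelian.}

\medskip
We first find $x\in Y_0$ with $tx\in Y_0$. Take any $x_0\in Y_0$. If
$tx_0\in Y_0$, put $x=x_0$. Otherwise $s$ fixes $tx_0$ by Claim 1, so
$t^{-1}st=sts^{-1}$ fixes $x_0$. Then $t$ fixes $s^{-1}x_0\in Y_0$, and we put
$x=s^{-1}x_0$.

Now $y=wtx$ lies in $wY\setminus Y$, and
\[
sy=wstx\,,\qquad ty=wtwx\,.
\]
If these two points were equal, we would have $wx=t^{-1}stx\in Y$, contrary to
$x\in Y_0$. This proves Claim 2.

\medskip
Let $\omega=Ky\in X/K$, and let $\Omega$ be the $L$-orbit of $\omega$. Each
element of $\Omega$ is a set of at least three points outside $Y$, so
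\begin{equation}\label{eq:count}
m\geq3\,|\Omega|+1\,.
\end{equation}
By Lemma \ref{L:free}, no element of $\Omega$ is fixed by $L'$. On the other
hand, let $P\leq L$ consist of the classes supported in $S_0\setminus\alpha$.
These commute with $w$, so $P\cap L'$ fixes $y$, and therefore fixes $\omega$.

For each nonempty $I\subseteq\{2,\dots,g\}$, draw an arc $\alpha_I$ in $S_0$,
with the same ends as $\alpha$, which crosses $v_j$ once for each $j\in I$ and
otherwise misses all the curves $u_j,v_j$. It is nonseparating, so
$\alpha_I=\lambda_I(\alpha)$ for some $\lambda_I\in L$. Put
$\omega_I=\lambda_I\omega$ and $P_I=\lambda_IP\lambda_I^{-1}$. Then $P_I$
consists of the classes supported in $S_0\setminus\alpha_I$, and $P_I\cap L'$
fixes $\omega_I$.

\medskip\noindent\textbf{Claim 3.} \emph{For $2\leq j\leq g$, the $K_j$-orbit
of $\omega_I$ is nonabelian if and only if $j\in I$.}

\medskip
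If $j\notin I$, then $K_j'\leq P_I\cap L'$ fixes $\omega_I$, so the orbit is
abelian. If $j\in I$, then $T_{u_j}\in P_I$, and $L=\langle P_I,K_j\rangle$ by
Lemma \ref{L:arc}. Lemma \ref{L:glue}, with $\tau=T_{u_j}$, shows that
$P_I\cap L'$ and $K_j'$ together generate $L'$. Since $L'$ does not fix
$\omega_I$, neither does $K_j'$. This proves Claim 3.

\medskip
Let $\Omega_I\subseteq\Omega$ be the orbit of $\omega_I$ under
$K_2\cdots K_g$. For each $j$, all the $K_j$-orbits in $\Omega_I$ are
isomorphic. By Claim 3, the sets $\Omega_I$ are therefore pairwise disjoint.

If $g=3$, then $\Omega_{\{2\}}$ and $\Omega_{\{3\}}$ have at least three
elements each, and $\Omega_{\{2,3\}}$ has at least six by Lemma
\ref{L:prod}\,(3). So \eqref{eq:count} gives $m\geq37$, a contradiction.

If $g\geq4$, then $L=L'$, so every $T_{u_j}$ with $j\geq2$ fixes $\omega_I$.
Lemmas \ref{L:nu}\,(2) and \ref{L:prod}\,(1) give $|\Omega_I|\geq3^{|I|}$.
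Summing over $I$, we get $|\Omega|\geq4^{g-1}-1$. Hence
\[
m\geq3\cdot4^{g-1}-2>\tfrac52\cdot4^{g-1}>5N\,,
\]
again a contradiction. \qed

\medskip
Combining Lemma \ref{L:free}, Proposition \ref{P:nofix} and \eqref{eq:ind}, we
obtain the following.

\begin{corollary}\label{C:big}
Every orbit of $L$ in $X/K$ is nonabelian, and has at least $N$ elements. \qed
\end{corollary}

\section{Orbits of a handle group}\label{S:orbits}

\begin{proposition}\label{P:std}
Every $K$-orbit in $X$ is a single point or is standard.
\end{proposition}

\pf By a \emph{type} we mean the isomorphism class, as a $B$-set, of a
$K$-orbit in $X$. The group $L$ preserves types. By Corollary \ref{C:big}, the
orbits of a type of size $d$ cover at least $dN$ points. Consequently
\begin{equation}\label{eq:sum}
\text{the sizes of the distinct types add up to at most }
\begin{cases}6&\text{if }g=3\,,\\ 4&\text{if }g\geq4\,.\end{cases}
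\end{equation}
Some type is nonabelian. Let $O$ be such a type, of the largest size $k\geq3$.
Let $D_j$ be the set of points whose $K_j$-orbit is isomorphic to $O$. Each
$D_j$ is invariant under all the groups $K_i$. By Lemma \ref{L:prod}\,(1),
\begin{equation}\label{eq:div}
\nu(O)^{|I|}\ \text{ divides }\ \Bigl|\,\bigcap_{j\in I}D_j\Bigr|
\qquad\text{for }\emptyset\neq I\subseteq\{1,\dots,g\}\,.
\end{equation}
Every permutation of the pairs $(u_j,v_j)$ is induced by an element of $G$. In
particular, the cardinality in \eqref{eq:div} depends only on $|I|$.

\medskip\noindent\textbf{Case 1: $g\geq4$.} If $k=4$, then $O$ is the only
type by \eqref{eq:sum}, so $D_j=X$ for all $j$. By Lemma \ref{L:nu}\,(1) and
\eqref{eq:div}, $4^g$ divides $m$, contrary to \eqref{eq:num}. Hence $k=3$ and
$O$ is standard. By \eqref{eq:sum}, any other type is a single point.

\medskip\noindent\textbf{Case 2: $g=3$ and $k\leq5$.} Here $\nu(O)=k$.
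Moreover, $O$ is the only nonabelian type, by \eqref{eq:sum} and the
uniqueness of the standard $B$-set. By Corollary \ref{C:big} and Lemma
\ref{L:ab}\,(2), the action of $K_2$ on $D_1/K$ is nonabelian, and so is its
action on $D_1$. Hence $D_1\cap D_2\neq\emptyset$, and each $|D_i\cap D_j|$
with $i\neq j$ is a positive multiple of $k^2$.

If $k\geq4$, then $k^3>m$, so $D_1\cap D_2\cap D_3$ is empty by
\eqref{eq:div}. The three sets $D_i\cap D_j$ are then disjoint, and
$m\geq3k^2\geq48$, which is false. So $k=3$ and $O$ is standard.

Suppose that there is also an abelian type with more than one point. Its
orbits cover at least $12$ points, while $|D_1|\geq18$. Therefore
$|D_1|\leq24$, and $K_1$ has at most $6$ fixed points. Since $24<3^3$, the
triple intersection is again empty. Thus $D_1\cap D_2$ and $D_1\cap D_3$ are
disjoint subsets of $D_1$ of the same cardinality, and this cardinality must
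be $9$. By Lemma \ref{L:prod}\,(1) and (2), the set $D_1\cap D_2$ is a single
orbit of $K_1K_2$, and $K_3$ fixes its nine points. This is impossible, as
$K_3$ is conjugate to $K_1$.

\medskip\noindent\textbf{Case 3: $g=3$ and $k=6$.} We show that this does not
occur. Here $m=36$ and $O$ is the only type, so $\nu(O)^3$ divides $36$, and
$\nu(O)=1$. Thus $O$ is the regular action of a nonabelian group of order $6$,
that is, of $\SSS_3$. The conjugate generators $s$ and $t$ must map to
transpositions of $\SSS_3$. Hence all twists about nonseparating curves act on
$X$ as involutions.

By Theorem \ref{T:gen}, $L$ is generated by the twists about the chain
$b_1,a_2,a_3,a_4,a_0$ of $S_0$, so it acts on $X$ through $\SSS_6$. It
permutes the six $K$-orbits transitively, by Corollary \ref{C:big}. The
stabilizer of one of them has index $6$ in $\SSS_6$, and so is isomorphic to
$\SSS_5$. The permutation group that it induces on this $K$-orbit commutes
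with $K$, so has order dividing $6$. Being a quotient of $\SSS_5$, it has
order at most $2$.

It follows that the orbits of $L$ in $X$ have at most $12$ points. The same is
then true of the orbits of $K_2K_3$, and, by conjugation, of those of
$K_1K_2$. So the orbits of $K_2$ in $X/K$ have at most two elements, and the
action of $K_2$ on $X/K$ is abelian. This contradicts Corollary \ref{C:big}
and Lemma \ref{L:ab}\,(2). \qed

\bigskip\noindent\textbf{Proof of Theorem \ref{T:local} in genus $g$.} Embed
$\Sigma_{g,1}$ in $\Sigma_{g,n}$, and apply Proposition \ref{P:std} to each
nontrivial orbit of $\MM_{g,1}$. This proves the assertion for the pair
$(u_1,v_1)$. Every dual pair is the image of this one under a mapping class.
\qed

\section{Construction of the quadratic form}\label{S:forms}

We now complete the induction, treating all values of $n$ together.

\bigskip\noindent\textbf{Proof of Theorem \ref{T:main} in genus $g$.} The
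group $\MM_{g,0}$ is a quotient of $\MM_{g,1}$, compatibly with the actions on
$V$, so we may assume that $n\geq1$. Let $X$ be the set of cosets of a proper
subgroup of $\MM_{g,n}$ of index $m<M_g$.

Let $E$ be the $\F_2$-vector space with basis $\CC$. Let $\pi:E\to V$ send
each curve to its homology class, and let $\langle\ ,\ \rangle$ be the
pull-back to $E$ of the intersection form. The form is nondegenerate on the
span of the chain $b_1,a_2,\dots,a_{2g}$. So $\pi$ is onto, and its kernel $R$
is the radical of the form, of dimension $n$. A basis of $R$ is
\[
r_1=b_1+a_3+a_0\,,\qquad r_j=b_1+b_j\quad(2\leq j\leq n)\,.
\]
By a quadratic form on $E$ we mean a function $q:E\to\F_2$ such that
$q(z+z')=q(z)+q(z')+\langle z,z'\rangle$. Its values on $\CC$ may be chosen
freely, and they determine it. For $e\in E$, let
$\tau_e(z)=z+\langle z,e\rangle e$. This is an isometry with $\tau_e^2=1$ that
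fixes $R$ pointwise, and
\begin{equation}\label{eq:tv}
q\circ\tau_e=q+(q(e)+1)\,\langle\,\cdot\,,e\rangle\,.
\end{equation}
Let $F$ be the free group on $\CC$. A generator $e\in\CC$ acts on $X$ and on
$V$ by $T_e$, and on $E$ by $\tau_e$. The map $\pi$ is $F$-equivariant, and
$F$ is transitive on $X$ and on $V\setminus\{0\}$.

For $x\in X$, let $q_x$ be the quadratic form on $E$ defined by
\[
q_x(e)=\begin{cases}1&\text{if }T_ex=x\,,\\ 0&\text{if }T_ex\neq x\,,\end{cases}
\qquad e\in\CC\,.
\]

\noindent\textbf{Claim 1.} \emph{The map $x\mapsto q_x$ is $F$-equivariant.}

\medskip
By \eqref{eq:tv}, we must check that
\[
q_{T_ex}(f)=q_x(f)+(q_x(e)+1)\,\langle f,e\rangle\qquad\text{for }e,f\in\CC\,.
\]
This is clear if $T_e$ fixes $x$. It is also clear if $\langle f,e\rangle=0$,
since then $T_e$ and $T_f$ commute. In the remaining case, $e$ and $f$ are
dual and $x$ lies in a standard orbit of $\langle T_e,T_f\rangle$, by Theorem
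\ref{T:local}. Then $T_f$ fixes exactly one of the points $x$ and $T_ex$, as
required.

\medskip
Thus the forms $q_x$ make up a single $F$-orbit, with at most $m<4^g-1$
elements. They all have the same restriction to $R$, and this restriction is
linear.

\medskip\noindent\textbf{Claim 2.} \emph{The forms $q_x$ vanish on $R$.}

\medskip
Suppose first that $q_x(r_j)=1$ for some $j\geq2$. Given $h\in V\setminus\{0\}$,
choose $\gamma\in F$ with $\pi(\gamma b_1)=h$. Since
$\gamma b_j=\gamma b_1+r_j$, one of the vectors $e\in\{\gamma b_1,\gamma b_j\}$
has $q_x(e)=0$. The transvection $\tau_e$ is induced by a conjugate of a
generator of $F$. By \eqref{eq:tv}, the orbit of $q_x$ contains
$q_x+\langle\,\cdot\,,e\rangle$. As $\pi(e)=h$, different choices of $h$ give
different forms. So the orbit has at least $4^g-1$ elements, a contradiction.

Suppose next that $q_x(r_1)=1$, while $q_x(r_j)=0$ for $j\geq2$. Let $q_*$ be
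the quadratic form equal to $1$ on all of $\CC$. It is $F$-invariant by
\eqref{eq:tv}, and it agrees with $q_x$ on $R$. Hence $q_x+q_*$ is a linear
form on $E/R=V$. It is nonzero, since otherwise all the generators would fix
$x$. Its orbit therefore has $4^g-1$ elements, and so does that of $q_x$. This
contradiction proves Claim 2.

\medskip
Each $q_x$ now descends to a quadratic form on $V$. We obtain an
$\MM_{g,n}$-equivariant map from $X$ onto one of the two orbits of such forms.
Its fibers all have the same cardinality, and $m<2N_g^-$ by \eqref{eq:num}, so
it is a bijection. The stabilizer of a point of $X$ is therefore conjugate to
$\OO_{g,n}^-$ or to $\OO_{g,n}^+$. \qed

\begin{thebibliography}{99}

\bibitem{BGP}{\small \textbf{A.\,J.\ Berrick, V.\ Gebhardt, L.\ Paris.}
\textit{Finite index subgroups of mapping class groups.} Proc.\ London Math.\
Soc.\ (3) \textbf{108} (2014), 575--599. arXiv:1105.2468.}

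\bibitem{FM}{\small \textbf{B.\ Farb, D.\ Margalit.} \textit{A primer on
mapping class groups.} Princeton Mathematical Series, 49. Princeton University
Press, 2012.}

\bibitem{Gross}{\small \textbf{E.\,K.\ Grossman.} \textit{On the residual
finiteness of certain mapping class groups.} J.\ London Math.\ Soc.\ (2)
\textbf{9} (1974/75), 160--164.}

\bibitem{Hum}{\small \textbf{S.\,P.\ Humphries.} \textit{Generators for the
mapping class group.} Topology of low-dimensional manifolds, 44--47, Lecture
Notes in Math., 722, Springer, 1979.}

\bibitem{John}{\small \textbf{D.\ Johnson.} \textit{Spin structures and
quadratic forms on surfaces.} J.\ London Math.\ Soc.\ (2) \textbf{22} (1980),
365--373.}

\bibitem{KP}{\small \textbf{D.\ Kielak, E.\ Pierro.} \textit{On the smallest
non-trivial quotients of mapping class groups.} Groups Geom.\ Dyn.\
\textbf{14} (2020), 489--512. arXiv:1705.10223.}

\bibitem{Kolay}{\small \textbf{S.\ Kolay.} \textit{Smallest noncyclic
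quotients of braid and mapping class groups.} Geom.\ Topol.\ \textbf{27}
(2023), 2479--2496. arXiv:2110.02162.}

\bibitem{Kork}{\small \textbf{M.\ Korkmaz.} \textit{Low-dimensional linear
representations of mapping class groups.} arXiv:1104.4816.}

\bibitem{KM}{\small \textbf{M.\ Korkmaz, J.\,D.\ McCarthy.} \textit{Surface
mapping class groups are ultrahopfian.} Math.\ Proc.\ Cambridge Philos.\ Soc.\
\textbf{129} (2000), 35--53.}

\bibitem{LP}{\small \textbf{C.\ Labru\`ere, L.\ Paris.} \textit{Presentations
for the punctured mapping class groups in terms of Artin groups.} Algebr.\
Geom.\ Topol.\ \textbf{1} (2001), 73--114.}

\bibitem{Paris}{\small \textbf{L.\ Paris.} \textit{Small index subgroups of
the mapping class group.} J.\ Group Theory \textbf{13} (2010), 613--618.}

\bibitem{Szep}{\small \textbf{B.\ Szepietowski.} \textit{On finite index
subgroups of the mapping class group of a nonorientable surface.}
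arXiv:1401.3557.}

\bibitem{Taylor}{\small \textbf{D.\,E.\ Taylor.} \textit{The geometry of the
classical groups.} Sigma Series in Pure Mathematics, 9. Heldermann, Berlin,
1992.}

\end{thebibliography}

\end{document}
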